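\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bLa}{\boldsymbol{\Lambda}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
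\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2}\par}

\title{Homogenization of the Coulomb law with stick, slip and separation in two-dimensional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bounded plane elastic body, possibly heterogeneous and anisotropic, is in unilateral contact with a rigid obstacle, and the friction coefficient oscillates in an arbitrary way. The homogenized limit was previously identified for steady sliding on an isotropic half-plane, where the friction law is linear. It is proved here that the full Coulomb law, with unknown zones of stick, slip and separation, is stable under homogenization. The effective law is local and explicit. No smallness of friction is needed in isotropic elasticity, while anisotropy requires one explicit bound and produces different coefficients in the two directions of slip. Solutions of the incremental problem converge strongly, along subsequences, to solutions of the effective problem. Any limit of time-stepping evolutions obeys the same law at each time where the convergence is continuous, whatever the ratio between the time step and the size of the microstructure. The proofs rest on the weak continuity of the friction angle along sequences of elastic equilibria.
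\end{abstract}

\section{Introduction}

Friction coefficients are measured on macroscopic samples, whose surfaces are patchworks of grains, coatings and debris. To use the Coulomb law at that scale is to presume that it survives averaging. For rate-independent processes that derive from an energy and a dissipation potential, such questions can be studied by $\Gamma$-convergence. Contact with Coulomb friction has no such structure, because the friction threshold is proportional to a pressure which is itself unknown.

In two dimensions, let $d$ be the gap between the body and the obstacle, $p$ the contact pressure, $-q$ the tangential traction and $z$ the slip velocity. The Signorini conditions and the Coulomb law read:
\begin{gather}
d\geq 0,\qquad p\geq 0,\qquad p\,d=0, \label{eq:sign}\\
-f^-p\leq q\leq f^+p,\qquad q=\pm f^\pm p\quad\text{where }\pm z>0. \label{eq:coul}
\end{gather}
The usual law has $f^+=f^-$. The reason for allowing two coefficients will appear below. In the \emph{incremental problem}, which arises on each step of a time discretization, $z$ is the increment of tangential displacement. In the \emph{steady sliding problem}, $z$ is a given positive constant.

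The coupling of \eqref{eq:sign}--\eqref{eq:coul} with linear elasticity was formulated by Duvaut and Lions \cite{DL}. For small friction, the incremental problem was solved in \cite{Ja,EJ} and the quasistatic problem in \cite{An}. In two dimensions, Ballard and Iurlano \cite{BI2} solved the incremental problem for Lipschitz coefficients, of any size in isotropic elasticity and below a critical value in anisotropic elasticity. They treated the quasistatic problem in \cite{BI3}, under a condition on the coefficient that prevents jumps in time. Solutions need not be unique \cite{Hi}.

The homogenization of an oscillating friction coefficient was initiated by the same authors in \cite{BI1}. (The paper \cite{GO} concerns a different problem, in which frictional cracks are distributed through the bulk.) They considered a convex indentor sliding steadily on a homogeneous isotropic half-plane, so that \eqref{eq:coul} reduces to the linear relation $q=fp$. For a periodic coefficient with profile $f_\#$ they obtained the effective value:
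\begin{equation}\label{eq:BI}
f_{\rm eff}=\frac1\gamma\tan\bigl\langle\arctan(\gamma f_\#)\bigr\rangle,\qquad \gamma=\frac{1-2\nu}{2(1-\nu)},
\end{equation}
where $\nu$ is the Poisson ratio and $\langle\cdot\rangle$ the mean over a period. They expected this formula to extend to steady sliding in other plane geometries. Steady sliding, however, does not see the threshold character of friction, and the following questions remained.
\begin{enumerate}
\item Is the nonlinear law \eqref{eq:coul} stable? Weak patches slip before strong ones, so the force that starts macroscopic slip might differ from the force that maintains it, and might not be proportional to the pressure.
\item Does the effective law depend on the body, on the loading, or on the arrangement of the patches?
\item Does microscopic slip leave a memory in the effective evolution?
\end{enumerate}
We show that the law is stable for a general bounded plane body and for arbitrary bounded oscillations. In the isotropic case, \eqref{eq:BI} gives both the static threshold and the sliding coefficient. In the anisotropic case, under the restriction $1\pm\beta f^\pm\geq \text{const}>0$, the quantity to be averaged is:
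\begin{equation}\label{eq:Theta}
\Theta(\mu):=\int_0^\mu\frac{\mathrm{d}y}{(1+\beta y)^2+\gamma^2y^2}=\frac1\gamma\arctan\frac{\gamma\mu}{1+\beta\mu},\qquad \mu=\pm f^\pm,
\end{equation}
where $\beta$ and $\gamma$ depend only on the elastic moduli and the normal at the point considered. For evolutions we prove that no memory appears in the limit. This last result describes the limits of time-stepping solutions; their compactness in time is an assumption, which we do not prove.

Three difficulties have to be faced.
\begin{itemize}
\item There is no linear equation to solve explicitly, and no uniqueness or monotonicity. Instead, we prove a compensated compactness theorem valid for all equilibria: $\Theta(q/p)$ is weakly continuous, although $p$ and $q$ oscillate strongly. The reason is that, up to compact terms, $\gamma q+i(p+\beta q)$ is a positive multiple of the trace of a holomorphic function with nonnegative imaginary part. The weak continuity of the argument of such functions is known in spectral theory \cite{AD,Pe,Re}, and holomorphic functions were already the main tool of \cite{BI1}.
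\item Estimates involving the Lipschitz or multiplier norm of the friction coefficient are useless here, and the contact set may have infinitely many components. Starting from the convexity property of detached zones used in \cite{BI1}, we obtain compactness of the slope of the gap and higher integrability of the pressure, with constants that depend only on the size of the coefficient.
\item In an evolution, different points may slip at different times, in pulses that no single time step reveals. We pass to the limit in the maximum over time of the tangential displacement. As in Perron's method, this maximum inherits a one-sided form of the friction law.
\end{itemize}

Section~\ref{sec:res} sets the problem and states the results, for static and incremental problems in Section~\ref{sec:static} and for evolutions in Section~\ref{sec:evol}. Section~\ref{sec:proofs} contains the proofs. The classical facts that we use about the Hilbert transform and the Dirichlet-to-Neumann operator are stated in Appendices A and B.

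\section{Setting of the problem and statement of the results}\label{sec:res}

\subsection{The contact problem}

Let $\Omega\subset\R^2$ be a bounded connected Lipschitz open set. Its boundary is divided into a clamped part $\Gamma_U\neq\varnothing$, a loaded part $\Gamma_T$ and a contact part $\Gamma_C$, all relatively open, with $\dist(\Gamma_U,\Gamma_C)>0$. We assume that $\overline{\Gamma}_C$ is a compact $C^\infty$ curve, not necessarily connected, and that $\Gamma_C$ is this curve without its endpoints. We denote by $x$ the arclength, by $\btau$ the corresponding unit tangent and by $\bn$ the outward unit normal. The elasticity tensor $\bLa$ is bounded, measurable, symmetric, uniformly positive definite on symmetric matrices, and $C^\infty$ near $\overline{\Gamma}_C$. The initial gap is a function $g\in H^1(\Gamma_C)$. Set:
\[
V:=\bigl\{\bv\in H^1(\Omega;\R^2)\bigm|\bv=0\text{ on }\Gamma_U\bigr\},\qquad a(\bu,\bv):=\int_\Omega\beps(\bu):\bLa\beps(\bv).
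\]
A load is a pair $\ell=(\mathbf F,\mathbf T)\in\mathscr L:=L^\infty(\Omega;\R^2)\times L^2(\Gamma_T;\R^2)$, acting by $\ell(\bv)=\int_\Omega\mathbf F\cdot\bv+\int_{\Gamma_T}\mathbf T\cdot\bv$. With a displacement $\bu\in V$ we always associate the functions:
\[
d:=g-\bu\cdot\bn,\qquad w:=\bu\cdot\btau\qquad\text{on }\Gamma_C .
\]
The space $H^{-1/2}(\Gamma_C)$ is the dual of $H^{1/2}(\Gamma_C)$, in which $C_c^\infty(\Gamma_C)$ is dense.

Given $x\in\overline\Gamma_C$, consider the tangent half-plane, filled with the homogeneous material $\bLa(x)$. Let $Z(x,\xi)$ be its surface impedance matrix at frequency $\xi$ (Appendix~B). In the basis $(\bn,\btau)$ we have:
\begin{equation}\label{eq:Z}
Z(x,\xi)^{-1}=\frac{\alpha}{|\xi|}\begin{pmatrix}1&\beta+i\gamma\sgn\xi\\ \beta-i\gamma\sgn\xi&\delta\end{pmatrix},\qquad \alpha>0,\qquad \lambda:=\frac1{\delta-\beta^2-\gamma^2}>0,
\end{equation}
where $\alpha,\beta,\gamma,\delta$ are real smooth functions of $x$. In isotropic plane strain, $\beta=0$ and $\gamma$ is as in \eqref{eq:BI}. More generally, $\beta=0$ whenever the material is invariant under the reflection $\btau\mapsto-\btau$.

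We fix once and for all a constant $L\geq1$, as large as we wish, and define the interval:
\[
\Sigma(x):=\bigl\{\mu\in\R\bigm| |\mu|\leq L,\ \ 1+\beta(x)\mu\geq 1/L\bigr\}.
\]

\begin{defi}
A \emph{friction pair} is a pair $f=(f^-,f^+)$ of nonnegative Borel functions on $\Gamma_C$ such that $\pm f^\pm(x)\in\Sigma(x)$ for all $x$.
\end{defi}

When $\beta=0$, this only says that the coefficients are bounded. An upper limit on friction in the anisotropic case already appears in the existence theory of \cite{BI2}, where steady sliding is shown to be unsolvable beyond it.

\begin{defi}\label{def:state}
A \emph{state} for $(f,\ell)$ is a triple $(\bu,p,q)\in V\times H^{-1/2}(\Gamma_C)^2$ such that:
\begin{equation}\label{eq:equil}
\forall\bv\in V,\qquad a(\bu,\bv)-\ell(\bv)=-\langle p,\bv\cdot\bn\rangle-\langle q,\bv\cdot\btau\rangle,
\end{equation}
such that $d\geq0$, $p\geq0$, $\langle p,d\rangle=0$, and such that $q$ is a measure with $-f^-p\leq q\leq f^+p$. A family of states, whose friction pairs may vary, is \emph{bounded} if $\|\bu\|_V+\|\ell\|_{\mathscr L}$ is bounded on it.
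\end{defi}

Our first result is an estimate that does not see the oscillations of $f$.

\begin{prop}\label{prop:reg}
Let $K:=L^2\max|\gamma|$, and fix $s\in\left]1,2\right[$ with $s\arctan K<\pi/2$. On a bounded family of states:
\begin{itemize}
\item[(i)] $p$ and $q$ are bounded in $L^s_\loc(\Gamma_C)$, $d$ is bounded in $H^1_\loc(\Gamma_C)$, and $w$ is bounded in $W^{1,s}_\loc(\Gamma_C)$;
\item[(ii)] if $g'$ is H\"older continuous, then $d$ is bounded in $C^{1,\kappa}_\loc(\Gamma_C)$ for some $\kappa>0$.
\end{itemize}
\end{prop}

In particular, $p$ and $q$ are functions. As $p\geq0$ belongs to $H^{-1/2}(\Gamma_C)$ and $|q|\leq Lp$, the usual truncation argument shows that their duality products with elements of $H^{1/2}(\Gamma_C)$ are Lebesgue integrals. Given a measurable function $z$, we say that a state \emph{obeys the slip rule with slip $z$} if:
\[
q=\pm f^\pm p\qquad\text{a.e. on }\{\pm z>0\}.
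\]
Given $w_0\in H^{1/2}(\Gamma_C)$, a \emph{solution of the incremental problem} with data $(f,\ell,w_0)$ is a state that obeys the slip rule with slip $w-w_0$. When $f^+=f^-$ is Lipschitz-continuous, this is equivalent to the usual formulation by a variational inequality.

\subsection{Results for the static and incremental problems}\label{sec:static}

Let $\Theta=\Theta_x$ be given by \eqref{eq:Theta}, with the values $\beta(x)$ and $\gamma(x)$. It equals $\mu/(1+\beta\mu)$ where $\gamma=0$, and it is increasing on $\Sigma(x)$. For a function $\mu$ on $\Gamma_C$, we write $\Theta(\mu)$ for $x\mapsto\Theta_x(\mu(x))$.

\begin{defi}
A sequence $(f_j)$ of friction pairs \emph{homogenizes} to the friction pair $f$ if $\Theta(\pm f_j^\pm)$ converges to $\Theta(\pm f^\pm)$ weakly-* in $L^\infty(\Gamma_C)$, for both signs.
\end{defi}

Since $\Theta_x(\Sigma(x))$ is a compact interval, bounded uniformly in $x$, every sequence of friction pairs has a subsequence that homogenizes. From now on, $(f_j)$ denotes a sequence that homogenizes to $f$.

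\begin{theo}\label{th:main}
Let $\ell_j\to\ell$ in $\mathscr L$, and let $(\bu_j,p_j,q_j)$ be states for $(f_j,\ell_j)$ such that $\bu_j\rightharpoonup\bu$ in $V$. Then $p_j$ and $q_j$ converge weakly in $L^s_\loc(\Gamma_C)$ to limits $p$ and $q$, and the following holds.
\begin{itemize}
\item[(i)] If $q_j=\mu_jp_j$ with $\mu_j$ measurable and $\mu_j(x)\in\Sigma(x)$, then:
\[
\Theta(\mu_j)\overset{*}{\rightharpoonup}\Theta(q/p)\qquad\text{in }L^\infty(\{p>0\}).
\]
\item[(ii)] $(\bu,p,q)$ is a state for $(f,\ell)$.
\item[(iii)] If the $j$-th state obeys the slip rule for $f_j$ with slip $z_j$, and if $z_j\to z$ in measure, then $(\bu,p,q)$ obeys the slip rule for $f$ with slip $z$.
\end{itemize}
\end{theo}

The choice $z_j=1$ gives the extension of \eqref{eq:BI} expected in \cite{BI1}, for steady sliding solutions of bounded energy. For the incremental problem, no bound has to be assumed.

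\begin{theo}\label{th:incr}
Let $\ell_j\to\ell$ in $\mathscr L$ and $w_{0,j}\to w_0$ in $H^{1/2}(\Gamma_C)$. Let $\bu_j$ be any solution of the incremental problem with data $(f_j,\ell_j,w_{0,j})$. Then $(\bu_j)$ is relatively compact for the strong topology of $V$, and each of its limit points solves the incremental problem with data $(f,\ell,w_0)$.
\end{theo}

By induction, the same conclusion holds for any finite number of time steps. For smooth isotropic bodies, solutions exist by \cite{BI2} when $f_j^+=f_j^-$ is Lipschitz-continuous. Theorem~\ref{th:incr}, applied to mollified coefficients, extends this to bounded measurable ones.

If $f_j^\pm(x)=f_\#^\pm(jx)$ with periodic profiles, the Riemann--Lebesgue lemma gives:
\[
f^\pm(x)=\pm\Theta_x^{-1}\Bigl(\bigl\langle\Theta_x(\pm f_\#^\pm)\bigr\rangle\Bigr).
\]
The same formula holds almost surely for stationary ergodic profiles, with $\langle\cdot\rangle$ the expectation. Thus the effective law depends only on the distribution of the values of the coefficient and on the local impedance. We note two consequences.
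\begin{itemize}
\item In the isotropic case we recover \eqref{eq:BI}, now also as the threshold of static friction. If a fraction $\theta>0$ of the surface is frictionless, this threshold is at most $\gamma^{-1}\tan\bigl((1-\theta)\pi/2\bigr)$, however large the coefficient is elsewhere.
\item If $\beta\neq0$, a symmetric microscopic law has in general an asymmetric limit. Indeed $\Theta(\mu)=\mu-\beta\mu^2+O(\mu^3)$, so the profiles $f_\#^+=f_\#^-=\varepsilon\phi$ give:
\[
f^\pm=\varepsilon\langle\phi\rangle\mp\beta\varepsilon^2\bigl(\langle\phi^2\rangle-\langle\phi\rangle^2\bigr)+O(\varepsilon^3).
\]
This is why two coefficients were allowed in \eqref{eq:coul}.
\end{itemize}

\subsection{Results for the quasistatic evolution}\label{sec:evol}

Let $\ell:[0,1]\to\mathscr L$ be continuous with bounded variation, and let $\bu^0\in V$ satisfy $\bu^0\cdot\bn\leq g$. Take partitions $0=t_j^0<\dots<t_j^{N_j}=1$ whose mesh tends to $0$ as $j\to\infty$, at any rate. Set $\bu_j^0:=\bu^0$, and for $k\geq1$ let $\bu_j^k$ be any solution of the incremental problem with data $(f_j,\ell(t_j^k),w_j^{k-1})$. Define $\bu_j(t):=\bu_j^k$ for $t_j^{k-1}<t\leq t_j^k$.

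A limit of such evolutions need not have a velocity. We therefore define the sets of points that are about to slip, in either direction, by:
\[
S^\pm(t):=\Bigl\{x\in\Gamma_C\Bigm| \pm\bigl(w(t',x)-w(t,x)\bigr)>0\text{ for some times }t'>t\text{ arbitrarily close to }t\Bigr\}.
\]
This makes sense for a family of states, since $w(t,\cdot)$ is then continuous by Proposition~\ref{prop:reg}.

\begin{theo}\label{th:evol}
Assume that $g'$ is H\"older continuous. The displacements $\bu_j(t)$ are bounded in $V$, uniformly in $j$ and $t$. Suppose that $\bu_j(t)\to\bu(t)$ in $L^2(\Omega)$ for all $t\in\left]0,1\right]$. Then $\bu(t)$ is the displacement of a state $(\bu(t),p(t),q(t))$ for $(f,\ell(t))$. Moreover, let $t\in\left]0,1\right[$ be a time of continuous convergence, in the sense that $\bu_j(t_j)\to\bu(t)$ in $L^2(\Omega)$ whenever $t_j\to t$. Then:
\[
q(t)=\pm f^\pm p(t)\qquad\text{a.e. on }S^\pm(t).
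\]
\end{theo}

If $w$ has a right derivative $\dot w(t)$ in $L^2(\Gamma_C)$, then $\{\pm\dot w(t)>0\}\subset S^\pm(t)$ up to a null set. Hence any uniform limit that belongs to $W^{1,1}(0,1;V)$ solves the effective quasistatic problem in the usual sense, and no bound on the microscopic velocities is needed for this. If the $\bu_j$ have bounded variation in $L^2(\Omega)$, uniformly in $j$, then Helly's theorem provides a subsequence to which the theorem applies, at all times outside a countable set. We do not know whether such compactness in time always holds.

For microscopic evolutions in continuous time with bounded velocities, the conclusion follows from Theorem~\ref{th:main} alone, and $g\in H^1(\Gamma_C)$ suffices.

\begin{coro}\label{cor:cont}
Let $\bu_j\rightharpoonup\bu$ in $H^1(0,1;V)$. Suppose that, for almost all $t$, $\bu_j(t)$ is the displacement of a state for $(f_j,\ell(t))$ that obeys the slip rule with slip $\dot w_j(t)$. Then $\bu$ has the same property for $f$.
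\end{coro}

\section{Proofs of the results}\label{sec:proofs}

We denote by $\Hb$ the Hilbert transform, by $P_y$ the Poisson kernel and by $\Pi^+$ the upper half-plane, with the conventions of Appendix~A. The letter $C$ stands for constants that are uniform on the family under consideration.

\subsection{Reduction to an equation on an interval}

The reduction to the half-plane operator modulo compact terms is in the spirit of \cite{BI2}. Fix a point of $\Gamma_C$. Choose a smooth bounded domain $D\subset\Omega$, with $\bLa$ smooth on $\overline D$, that coincides with $\Omega$ near an open arc $I_0\subset\Gamma_C$ containing this point. We identify $I_0$ with an interval of $\R$. Let $I\Subset I_0$ be an open interval containing the point, and let $\chi\in C_c^\infty(I_0;[0,1])$ equal $1$ near $\overline I$. With a state we associate:
\[
m:=\chi\alpha(p+\beta q),\qquad r:=\chi\alpha q,\qquad W:=\chi w,
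\]
extended by zero to $\R$. We can write $q=\mu p$ with $\mu(x)\in\Sigma(x)$, so that:
\begin{equation}\label{eq:rho}
\frac{\chi\alpha p}{L}\leq m\leq Cp,\qquad r=\rho m,\qquad \rho:=\frac{\mu}{1+\beta\mu},\qquad|\rho|\leq L^2 .
\end{equation}
Define the distributions $h$, $R_1$, $R_2$ on $I$ by:
\begin{gather}
d'=\Hb m-\gamma r+h,\label{eq:N2D}\\
m=\lambda\gamma W'+R_1,\qquad r=\lambda\Hb W'+R_2.\label{eq:D2N}
\end{gather}

\begin{lemm}\label{lem:red}
On a bounded family of states, the following holds.
\begin{itemize}
\item[(i)] The total mass of $m$ is bounded, and $h-g'$ is bounded in $H^{1/2}(I)$.
\item[(ii)] If $p$ and $q$ are bounded in $L^s_\loc(\Gamma_C)$, then $w$ is bounded in $W^{1,s}(I)$, and $h-g'$ is bounded in a H\"older space on $I$.
\item[(iii)] If $w$ and $(\bu\cdot\bn)'$ are bounded in $C^\kappa_\loc(\Gamma_C)$ for some $\kappa\in\left]0,1/3\right]$, then $R_1$ and $R_2$ are bounded in $C^\kappa(I)$.
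\end{itemize}
\end{lemm}

\noindent\textbf{Proof.} Any $\varphi\bn$ or $\varphi\btau$ with $\varphi\in H^{1/2}(\Gamma_C)$ can be lifted continuously to $V$. Hence \eqref{eq:equil} bounds $p$ and $q$ in $H^{-1/2}(\Gamma_C)$, and this bounds the mass of $m$.

The solution of the Dirichlet problem in $D$ with body force $\mathbf F$ and zero boundary values is bounded in $W^{2,3}(D)$. Its traction $\bt^0$ is therefore bounded in $H^{1/2}(\partial D)\cap C^{1/3}(\partial D)$. The traction $\bt$ of $\bu$ is bounded in $H^{-1/2}(\partial D)$ and equals $-p\bn-q\btau$ on $I_0$. With the Dirichlet-to-Neumann operator $\mathscr D$ and its parametrix $\mathscr N$ (Appendix~B), we have on $\partial D$:
\[
\bt=\mathscr D\bu+\bt^0,\qquad \bu=\mathscr N(\bt-\bt^0)+\mathscr S\bu,
\]
where $\mathscr S$ is smoothing. By pseudolocality, $(1-\chi)\bt$ and $(1-\chi)\bu$ contribute only terms that are bounded in $C^\infty(\overline I)$.

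The operator $\partial_x\mathscr N$ has order $0$. By \eqref{eq:Z}, the first row of its principal symbol is $\alpha\,(i\sgn\xi,\ i\beta\sgn\xi-\gamma)$. As $\Hb$ has symbol $i\sgn\xi$, we obtain on $I$:
\[
(\bu\cdot\bn)'=-\Hb m+\gamma r+\mathscr R_{-1}(\chi\bt)+\mathscr R_0\bt^0+\text{smooth terms},
\]
where $\mathscr R_k$ has order $k$. An operator of order $-1$ maps $H^{-1/2}$ to $H^{1/2}$, and $L^s$ to $W^{1,s}\subset C^{1-1/s}$. This proves (i) and, applied also to $\mathscr N$, proves (ii).

The second column of $Z$ is $(\lambda|\xi|/\alpha)\,(-\beta-i\gamma\sgn\xi,\ 1)^{T}$. In the identity $\bt=\mathscr D\bu+\bt^0$, the principal contribution of $W$ to $m=-\alpha(\bt\cdot\bn+\beta\,\bt\cdot\btau)$ thus has symbol $\lambda\gamma\, i\xi$. Its principal contribution to $r=-\alpha\,\bt\cdot\btau$ has symbol $-\lambda|\xi|$. These are the first terms in \eqref{eq:D2N}. The rest consists of operators of order $1$ applied to $\chi\bu\cdot\bn$, operators of order $0$ applied to $W$, components of $\bt^0$, and smooth terms. This proves (iii). \qed

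Set $c:=\gamma\rho$. By \eqref{eq:rho}, for every nonnegative $\varphi\in C_c^\infty(I)$ we have $0\leq\langle m,\varphi d\rangle\leq C\|\varphi\|_\infty\langle p,d\rangle=0$. Every state therefore provides a solution of the following problem.

\medskip
\noindent\textbf{Problem $\mathscr P_{\rm r}$.} Find a nonnegative compactly supported measure $m\in H^{-1/2}(\R)$, a Borel function $c$ with $|c|\leq K$, and functions $h\in L^2(I)$, $d\in H^{1/2}(I)$, such that:
\begin{itemize}
\item $d'=\Hb m-cm+h$ in $\mathscr D'(I)$,
\item $d\geq0$, and $\langle m,\varphi d\rangle=0$ for all $\varphi\in C_c^\infty(I)$.
\end{itemize}

We write $S:=I\cap\supp m$, and we call \emph{gaps} the components of $I\setminus S$. We also set:
\[
\Phi(\zeta):=\frac1\pi\int\frac{\mathrm{d}m(y)}{y-\zeta},\qquad\zeta\in\Pi^+ .
\]
This function has nonnegative imaginary part. It extends holomorphically across each gap, where it is real, nondecreasing and equal to $d'-h$. In the next subsection, $I'\Subset I$ is an arbitrary open interval, and we consider a family of solutions of problem $\mathscr P_{\rm r}$ on which $m(\R)+\|h\|_{L^2(I)}$ is bounded.

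\subsection{Proof of the uniform estimates}

The mean value of $h$ between $x$ and $y$ is denoted by $h_{x,y}$.

\begin{lemm}\label{lem:gap}
The function $d$ vanishes on $S$ and is bounded in $H^1(I')$. If $x$ lies in the gap $\left]a,b\right[$, then:
\begin{equation}\label{eq:chord}
\Phi(x)\leq-h_{x,b}\quad\text{if }b\in I,\qquad\qquad\Phi(x)\geq-h_{a,x}\quad\text{if }a\in I.
\end{equation}
If $h$ stays in a compact subset of $L^2(I)$, then $d'$ stays in a compact subset of $L^1(I')$.
\end{lemm}

\noindent\textbf{Proof.}

\step{1}{The function $d$ has a representative that is nonnegative, vanishes on $S$, and is continuous on the closure in $I$ of each gap.}

Let $U(x):=-\frac1\pi\int\log|x-y|\dd m(y)$. This function is lower semicontinuous, and $U'=\Hb m$. As $m\in H^{-1/2}$ has no atom, $cm$ has a continuous primitive $B$. Choosing the primitive $G$ of $h$ suitably, we have $d=U-B+G$ almost everywhere. We take this formula as the definition of $d$ at every point.

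The mean value of $-\log|\cdot-y|$ over $\left]x-\eta,x+\eta\right[$ is at most $-\log|x-y|+C$, with an absolute constant $C$. By dominated convergence if $U(x)<\infty$, and by lower semicontinuity otherwise, the mean values of $U$ around any point $x$ converge to $U(x)$. Hence $d\geq0$ everywhere.

Let $\varphi\in C_c^\infty(I)$ be nonnegative. The mean values of $\varphi d$ are continuous nonnegative functions that converge to $\varphi d$ in $H^{1/2}(\R)$. Fatou's lemma gives $\int\varphi d\dd m\leq\langle m,\varphi d\rangle=0$. The open set $\{d>0\}$ is thus $m$-negligible, and $d=0$ on $S$. Finally, $U$ is continuous up to the endpoints of each gap, by monotone convergence.

\step{2}{Bound on the slope.}

On a gap $\left]a,b\right[$, the function $d-G$ is convex with derivative $\Phi$. If $b\in I$, then $d(b)=0\leq d(x)$, so that:
\[
\Phi(x)\leq\frac{(d-G)(b)-(d-G)(x)}{b-x}\leq-h_{x,b}.
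\]
The other inequality in \eqref{eq:chord} is symmetric.

Let $x\in I'$ and $0<\eta<\dist(I',\partial I)$. If $b\leq x+\eta$, then \eqref{eq:chord} applies. Otherwise $\Phi(x)\leq\Phi(x+\eta/2)\leq 2m(\R)/(\pi\eta)$. Arguing likewise on the left, we obtain:
\begin{equation}\label{eq:max}
|\Phi|\leq Mh+C\qquad\text{on }I'\setminus S,
\end{equation}
where $Mh$ is the Hardy--Littlewood maximal function of $h$, extended by zero. The function $d$ is the sum of its restrictions to the gaps. By Step 1 and \eqref{eq:max}, each of these restrictions, extended by zero, belongs to $H^1(I')$. Their derivatives have disjoint supports, up to null sets, and are dominated by $2Mh+C$. Hence $d$ is bounded in $H^1(I')$, and $d'=0$ a.e.\ on $S$.

\step{3}{Compactness.}

Let $\eta$ be as in Step 2. On the gaps of length at most $\eta$ that meet $I'$, inequalities \eqref{eq:chord} give:
\[
|d'(x)|\leq\omega_\eta h(x):=\sup_{0<|y-x|\leq\eta}|h(x)-h_{x,y}|.
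\]
The operators $\omega_\eta$ are sublinear and uniformly bounded from $L^2(I)$ to $L^2(I')$. For each $h$, $\omega_\eta h\to0$ in $L^2(I')$ as $\eta\to0$, by Lebesgue's differentiation theorem and dominated convergence. The convergence is therefore uniform on compact sets of functions $h$.

There are at most $|I|/\eta$ longer gaps. On each of them $d'=\Phi+h$, where $\Phi$ is monotone and is bounded in $L^2$ on the part of the gap that lies in $I'$. By truncation and Helly's theorem, the contribution of these gaps to $d'$ stays in a compact subset of $L^1(I')$. As $\eta$ is arbitrarily small, the family of the functions $d'$ is totally bounded in $L^1(I')$. \qed

The next proof localizes a classical argument on conjugate functions \cite[Chapter VII]{Zy}.

\begin{lemm}\label{lem:Ls}
The measure $m$ is bounded in $L^s(I')$.
\end{lemm}

\noindent\textbf{Proof.} Take intervals $I'\Subset I_1\Subset I_2\Subset I$, and extend $c$ by zero outside $I$. Let $v$ be equal to $d'-h$ on $I_2$ and to $0$ elsewhere. By Lemma~\ref{lem:gap}, $v$ is bounded in $L^2(\R)$. The distribution $Y:=\Hb m-cm-v$ is bounded in $H^{-1}(\R)$ and vanishes on $I_2$. Hence $P_y*Y$ is bounded on $I_1$, uniformly for $0<y\leq1$. Since $\Phi(\cdot+iy)=P_y*\Hb m+iP_y*m$, it follows that:
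\[
|\Re\Phi|\leq K\,\Im\Phi+e\quad\text{on }I_1\times\left]0,1\right],\qquad e(\cdot,y):=P_y*|v|+C.
\]

Let $F:=1-i\Phi$, so that $\Re F\geq1$ and $|\Im F|\leq K\Re F+e$. Choose $K'>K$ with $s\arctan K'<\pi/2$. Where $|\Im F|\leq K'\Re F$, we have $|F|^s\leq C\,\Re(F^s)$. Elsewhere $(K'-K)\Re F\leq e$, and so $|F|\leq Ce$. In both cases:
\begin{equation}\label{eq:Zyg}
|F|^s\leq C\,\Re(F^s)+Ce^s .
\end{equation}

Take $\varphi\in C_c^\infty(I_1;[0,1])$ equal to $1$ on $I'$, and $\theta\in C_c^\infty(\left]-1,1\right[)$ equal to $1$ near $0$. The extension:
\[
\tilde\varphi(x+i\eta):=\bigl(\varphi(x)+i\eta\varphi'(x)-\tfrac12\eta^2\varphi''(x)\bigr)\theta(\eta)
\]
satisfies $|\bar\partial\tilde\varphi|\leq C\eta^2$. The function $F^s$ is holomorphic, and $|F(x+i\eta)|\leq C/\eta$ for $0<\eta\leq2$. As $s<2$, Stokes' formula gives, for $0<y\leq1$:
\[
\Bigl|\int\varphi(x)F^s(x+iy)\dd x\Bigr|\leq2\int_0^1\!\!\int|\bar\partial\tilde\varphi(x+i\eta)|\,\bigl|F\bigl(x+i(y+\eta)\bigr)\bigr|^s\dd x\dd\eta\leq C.
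\]
With \eqref{eq:Zyg}, this bounds $P_y*m\leq|F(\cdot+iy)|$ in $L^s(I')$, uniformly in $y$. Letting $y\to0$ concludes the proof. \qed

\begin{lemm}\label{lem:holder}
Assume in addition that $m\in L^s(\R)$, and that $\|h\|_{C^{\kappa_0}(I)}\leq N$ for some $N>0$ and $\kappa_0\in\left]0,1\right[$. Set $\theta_0:=\pi/2-\arctan K$ and $\kappa:=\frac12\min\{\kappa_0,\theta_0/\pi\}$. Then $d'$ is bounded in $C^\kappa(I')$.
\end{lemm}

\noindent\textbf{Proof.} We define $d'$ to be $0$ at every point of $S$. By \eqref{eq:max}, $d'$ and the restriction of $\Phi$ to the gaps are bounded on compact subsets of $I$.

\step{1}{On compact subsets of $I$, we have $|d'|\leq C\dist(\cdot,S)^\kappa$.}

Problem $\mathscr P_{\rm r}$ keeps its form under the reflection $x\mapsto-x$. So it suffices to prove $|d'(y)|\leq C(y-a)^\kappa$ when $y$ lies in a gap $\left]a,b\right[$ with $a\in S$, and $\eta:=\sqrt{y-a}$ is small. The lower bound on $d'(y)$ follows from \eqref{eq:chord}. So does the upper bound if $b\leq a+2\eta$. Assume then that $b>a+2\eta$, and consider:
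\[
\Psi:=\Phi+h(a)-2N\eta^{\kappa_0}.
\]
We have $d'(y)\leq\Psi(y)+3N\eta^{\kappa_0}$, so we may suppose $\Psi(y)>0$. Then $\Psi>0$ on $\left[y,b\right[$.

We claim that $\arg\Psi(x+i0)\geq\theta_0$ for almost all $x\in\left]a-\eta,a\right[$. On $S$ we have $d'=0$, and therefore:
\[
\Psi(x+i0)=(c+i)m(x)+h(a)-h(x)-2N\eta^{\kappa_0}.
\]
This is the sum of a negative number and of a point of the closed cone $\{|\Re\omega|\leq K\Im\omega\}$, which proves the claim on $S$. If $x$ lies in a gap, the right endpoint of that gap is at most $a$. Then \eqref{eq:chord} gives $\Psi(x)<0$, and the argument is $\pi$.

Let $y_1:=a+\eta$. We use the exponential representation \eqref{eq:exp}. The argument of $\Psi$ vanishes near $[y,y_1]$, and the kernel below is positive outside this interval. Hence:
\begin{align*}
\log\frac{\Psi(y_1)}{\Psi(y)}&=\frac1\pi\int\arg\Psi(x+i0)\Bigl(\frac1{x-y_1}-\frac1{x-y}\Bigr)\dd x\\
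&\geq\frac{\theta_0}\pi\int_{a-\eta}^a\Bigl(\frac1{y-x}-\frac1{y_1-x}\Bigr)\dd x\geq\frac{\theta_0}\pi\log\frac1{2\eta}.
\end{align*}
As $\Psi(y_1)\leq C$, we get $\Psi(y)\leq C\eta^{\theta_0/\pi}$, which completes the step.

\step{2}{Conclusion.}

Let $x,y\in I'$. Set $\eta:=\min\{\dist(y,S),\frac12\dist(I',\partial I)\}$ and $J:=\left]y-\eta/2,y+\eta/2\right[$. If $x\notin J$, then $\eta\leq2|x-y|$, and Step 1 bounds both $|d'(x)|$ and $|d'(y)|$ by $C|x-y|^\kappa$.

Suppose that $x\in J$. By Step 1, the oscillation of $\Phi=d'-h$ on $J$ is at most $C\eta^\kappa$. The support of $m$ is at distance at least $\eta/2$ from $J$, so the nonnegative function $\Phi'=\frac1\pi\int(\xi-\cdot)^{-2}\dd m(\xi)$ varies by a factor at most $9$ on $J$. Hence $\Phi'\leq C\eta^{\kappa-1}$ on $J$, and again $|d'(x)-d'(y)|\leq C|x-y|^\kappa$. \qed

\noindent\textbf{Proof of Proposition~\ref{prop:reg}.} Lemma~\ref{lem:red}(i) allows us to apply Lemmas~\ref{lem:gap} and~\ref{lem:Ls} near each point of $\Gamma_C$. With \eqref{eq:rho}, they give the bounds on $d$, $p$ and $q$ in (i). Lemma~\ref{lem:red}(ii) then gives the bound on $w$. If $g'$ is H\"older continuous, the same lemma bounds $h$ in a H\"older space, with an exponent independent of the point, and Lemma~\ref{lem:holder} gives (ii). \qed

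\subsection{Proof of the results for the static and incremental problems}

The following lemma is a variant, with a variable shift, of the convergence in value distribution of Herglotz functions (see \cite{Pe} and \cite[Section 2]{Re}). Arguments are taken in $[0,\pi]$, with $\arg0:=0$.

\begin{lemm}\label{lem:arg}
Let $\Phi_j$ and $\Phi$ be holomorphic on $\Pi^+$ with nonnegative imaginary parts, and let $\Phi_j\to\Phi$ pointwise. Let $a_j$ and $a$ be real measurable functions on a bounded interval $J$, with $a_j\to a$ in measure. Set:
\[
\Xi_j:=\Phi_j(\cdot+i0)+a_j,\qquad\Xi:=\Phi(\cdot+i0)+a,\qquad E:=\{x\in J\mid\Xi(x)\neq0\}.
\]
\begin{itemize}
\item[(i)] We have $|E\cap\{\Xi_j=0\}|\to0$, and $\arg\Xi_j\overset{*}{\rightharpoonup}\arg\Xi$ in $L^\infty(E)$.
\item[(ii)] If $\Re\Xi_j=\Re\Xi=0$ on a measurable set $E_0\subset J$, then $\Xi_j\to\Xi$ in measure on $E_0$.
\end{itemize}
\end{lemm}

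\noindent\textbf{Proof.} Let $\psi$ be harmonic near $\overline{\Pi^+}$, bounded and uniformly continuous on $\overline{\Pi^+}$. For a real constant $b$, the functions $\psi(\Phi_j+b)$ are harmonic and uniformly bounded on $\Pi^+$, and they converge pointwise to $\psi(\Phi+b)$. They are the Poisson integrals of their boundary values, and the Poisson kernels span a dense subspace of $L^1(\R)$. So these boundary values converge weakly-*. We now approximate $a$ in measure by functions taking finitely many values, and use the uniform continuity of $\psi$. This yields:
\begin{equation}\label{eq:jensen}
\psi(\Xi_j)\overset{*}{\rightharpoonup}\psi(\Xi)\qquad\text{in }L^\infty(J).
\end{equation}

For $\eta>0$, the function $\psi_\eta(\omega):=\Re\bigl(i\eta/(\omega+i\eta)\bigr)$ takes its values in $[0,1]$, and is at least $1/4$ where $|\omega|\leq\eta$. Therefore:
\[
\limsup_j\bigl|E\cap\{|\Xi_j|\leq\eta\}\bigr|\leq4\int_E\psi_\eta(\Xi),
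\]
and the right-hand side tends to $0$ with $\eta$. Next, apply \eqref{eq:jensen} to $\arg(\omega+i\eta^2)$, which differs from $\arg\omega$ by $O(\eta)$ where $|\omega|>\eta$. Letting $\eta\to0$ proves (i).

For (ii), apply \eqref{eq:jensen} to the real parts of $i/(\omega+i)$ and of its square. On $E_0$, the functions $(1+\Im\Xi_j)^{-1}$ and their squares converge weakly-* to $(1+\Im\Xi)^{-1}$ and its square. The convergence is thus strong in $L^2(E_0)$. \qed

\noindent\textbf{Proof of Theorem~\ref{th:main}.}

\step{1}{The limit satisfies the contact conditions.}

By \eqref{eq:equil}, $p_j$ and $q_j$ converge weakly in $H^{-1/2}(\Gamma_C)$, and the limits satisfy \eqref{eq:equil}. By Proposition~\ref{prop:reg}, they also converge weakly in $L^s_\loc$, while $d_j\to d$ locally uniformly. Hence $d\geq0$, $p\geq0$ and $pd=0$ almost everywhere, so that $\langle p,d\rangle=0$. The linear inequalities $|q_j|\leq Lp_j$ and $p_j+\beta q_j\geq p_j/L$ pass to the limit. Thus $q=\mu p$ for some measurable $\mu$ with $\mu(x)\in\Sigma(x)$.

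\step{2}{Proof of (i).}

The functions $\Theta(\mu_j)$ are uniformly bounded, so it suffices to work on an interval $I'\Subset I$ as above. The functions $m_j$ have a common compact support and converge weakly to $m$ in $L^s(\R)$. Hence $\Phi_j\to\Phi$ pointwise on $\Pi^+$. By Lemma~\ref{lem:red}(i) and the compact embedding of $H^{1/2}(I)$ in $L^2(I)$, we have $h_j\to h$ in $L^2(I)$. Lemma~\ref{lem:gap} then gives $d_j'\to d'$ in $L^1(I')$. Equation \eqref{eq:N2D} can be written:
\[
\Xi_j:=\Phi_j(\cdot+i0)+h_j-d_j'=\gamma r_j+im_j=m_j\,(\gamma\rho_j+i),
\]
and the same identity holds for the limit. Lemma~\ref{lem:arg} applies with $a_j:=h_j-d_j'$ and $E=I'\cap\{p>0\}$. Wherever $\Xi_j\neq0$, we have:
\[
\arg\Xi_j=\frac\pi2-\arctan(\gamma\rho_j)=\frac\pi2-\gamma\,\Theta(\mu_j).
\]
Thus $\gamma\Theta(\mu_j)\overset{*}{\rightharpoonup}\gamma\Theta(\mu)$ on $E$. Any weak-* limit point of $\Theta(\mu_j)$ therefore equals $\Theta(\mu)$ on $E\cap\{\gamma\neq0\}$.

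On $E_0:=E\cap\{\gamma=0\}$, Lemma~\ref{lem:arg}(ii) gives $m_j\to m$ in measure, hence in $L^1(E_0)$ by the bound in $L^s$. On this set $r_j=\Theta(\mu_j)m_j$, and $r_j\rightharpoonup r=\Theta(\mu)m$. As $m>0$ on $E_0$, any limit point of $\Theta(\mu_j)$ equals $\Theta(\mu)$ there as well.

\step{3}{Proof of (ii) and (iii).}

Choose $\mu_j:=q_j/p_j$ where $p_j>0$, and $\mu_j:=f_j^+$ elsewhere. Then:
\[
\Theta(-f_j^-)\leq\Theta(\mu_j)\leq\Theta(f_j^+).
\]
By (i), $\Theta(-f^-)\leq\Theta(\mu)\leq\Theta(f^+)$ a.e.\ on $\{p>0\}$. As $\Theta_x$ is increasing, and as $q=0$ where $p=0$, this proves (ii).

Under the hypotheses of (iii), $\mu_j=f_j^+$ a.e.\ on $\{z_j>0\}$, and the measure of $\{z>0\}\setminus\{z_j>0\}$ tends to $0$. By (i), $\Theta(\mu)=\Theta(f^+)$ a.e.\ on $\{z>0,\ p>0\}$. The set $\{z<0\}$ is treated in the same way, choosing $\mu_j:=-f_j^-$ where $p_j=0$. \qed

\noindent\textbf{Proof of Theorem~\ref{th:incr}.} Lift $g\bn+w_{0,j}\btau$ to $\bv_j\in V$ by a fixed continuous linear operator, so that $\bv_j\to\bv$ in $V$. Set $z_j:=w_j-w_{0,j}$. Testing \eqref{eq:equil} with $\bu_j-\bv_j$ and using $\langle p_j,d_j\rangle=0$, we get:
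\begin{equation}\label{eq:energy}
a(\bu_j,\bu_j-\bv_j)-\ell_j(\bu_j-\bv_j)=-\int_{\Gamma_C}q_jz_j .
\end{equation}
The slip rule gives $q_jz_j\geq0$. By Korn's inequality, $(\bu_j)$ is bounded in $V$.

Consider a subsequence that converges weakly to some $\bu$. Then $z_j\to z:=w-w_0$ in every Lebesgue space of finite exponent. By Theorem~\ref{th:main}, $\bu$ solves the incremental problem with data $(f,\ell,w_0)$. In particular it satisfies the analogue of \eqref{eq:energy}, with $qz\geq0$. For $\varphi\in C_c^\infty(\Gamma_C;[0,1])$ we have:
\[
\liminf_j\int q_jz_j\geq\lim_j\int\varphi\,q_jz_j=\int\varphi\,qz .
\]
Letting $\varphi$ increase to $1$ and returning to \eqref{eq:energy}, we obtain $\limsup a(\bu_j,\bu_j)\leq a(\bu,\bu)$. The convergence is therefore strong. \qed

\subsection{Proof of the results for the quasistatic evolution}

\noindent\textbf{Proof of Theorem~\ref{th:evol}.}

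\step{1}{The displacements are bounded, and each $\bu(t)$ comes from a state.}

Test \eqref{eq:equil} at step $k$ with $\bu_j^k-\bu_j^{k-1}$. The right-hand side is:
\[
-\langle p_j^k,d_j^{k-1}\rangle-\int q_j^k\,(w_j^k-w_j^{k-1})\leq0 .
\]
Thus the energy $\mathscr E_k(\bv):=\frac12a(\bv,\bv)-\ell(t_j^k)(\bv)$ satisfies $\mathscr E_k(\bu_j^k)\leq\mathscr E_k(\bu_j^{k-1})$. Summing over the steps, we get:
\[
\mathscr E_k(\bu_j^k)\leq\mathscr E_0(\bu^0)+C\,\mathrm{Var}(\ell)\max_i\|\bu_j^i\|_V,
\]
which gives the uniform bound. Hence $\bu_j(t)\rightharpoonup\bu(t)$ in $V$, and Theorem~\ref{th:main}(ii) shows that $\bu(t)$ is the displacement of a state for $(f,\ell(t))$. By Proposition~\ref{prop:reg}, $w_j(t)\to w(t)$ locally uniformly on $\Gamma_C$.

\smallskip
Now fix a time $t$ of continuous convergence. Reversing the orientation of $\Gamma_C$ exchanges the two signs, so we only treat $S^+(t)$. We work on an interval $I$ as above and set $A:=S^+(t)\cap I$. The symbols $m$, $r$, $W$, $R_1$, $R_2$, $\mu$ refer to the limit state at time $t$. We write $\rho_j^+:=f_j^+/(1+\beta f_j^+)$ and $\rho^+:=f^+/(1+\beta f^+)$.

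\step{2}{There exist $\varepsilon_j\to0$ such that $|A\setminus A_j|\to0$, where:
\[
A_j:=\Bigl\{x\in I\Bigm|\max_{t\leq t'\leq t+\varepsilon_j}w_j(t',x)>w_j(t,x)\Bigr\}.
\]}

Let $n$ be a large integer. The open sets $\{w(t',\cdot)>w(t,\cdot)\}$, for $t<t'<t+1/n$, cover $A$. Finitely many of them cover $A$ up to a set of measure $1/n$. At each of these finitely many times, and at time $t$, $w_j$ converges uniformly on $I$. Hence, for $j$ large, the set $A_j$ defined with $1/n$ in place of $\varepsilon_j$ covers $A$ up to a set of measure $2/n$. A diagonal argument provides $\varepsilon_j$.

\step{3}{The maximum over time satisfies a one-sided friction law.}

Let $\mathscr K_j$ be the set of the steps $k$ that represent $\bu_j$ on $[t,t+\varepsilon_j]$. For any choice of $k_j\in\mathscr K_j$, continuous convergence gives $\bu_j^{k_j}\rightharpoonup\bu(t)$ in $V$. The corresponding functions $W$, $R_1$, $R_2$ then converge as distributions. They are also bounded in a H\"older space, by Proposition~\ref{prop:reg} and Lemma~\ref{lem:red}(iii). Consequently:
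\[
\eta_j:=\max_{k\in\mathscr K_j}\Bigl(\|W_j^k-W\|_{L^\infty(\R)}+\|R_{1,j}^k-R_1\|_{L^\infty(I)}+\|R_{2,j}^k-R_2\|_{L^\infty(I)}\Bigr)\longrightarrow0 .
\]
Define $M_j:=\max_{k\in\mathscr K_j}W_j^k$. This function belongs to $W^{1,s}(\R)$, is supported in $\supp\chi$, and converges uniformly to $W$. On $I$, we set:
\[
\hat m_j:=\lambda\gamma M_j'+R_1+\eta_j,\qquad\hat r_j:=\lambda\Hb M_j'+R_2+(1+2L^2)\eta_j .
\]
By \eqref{eq:D2N}, $\hat m_j\to m$ and $\hat r_j\to r$ in $\mathscr D'(I)$.

The function $v:=M_j-W_j^k$ is nonnegative and belongs to $W^{1,s}(\R)$. Almost everywhere on $\{v=0\}$, we have $v'=0$. We also have $\Hb v'\geq0$ there, because $\Hb v'$ is the limit in $L^s$ of $(P_y*v-v)/y$. Therefore, a.e.\ on $I\cap\{M_j=W_j^k\}$:
\[
m_j^k\leq\hat m_j\leq m_j^k+2\eta_j,\qquad\hat r_j\geq r_j^k+2L^2\eta_j .
\]
As $r_j^k=\rho_j^km_j^k$ with $|\rho_j^k|\leq L^2$, it follows that $\hat r_j\geq\rho_j^k\hat m_j$ on this set.

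For $x\in A_j$, let $k$ be the first index of $\mathscr K_j$ at which the maximum is reached at $x$. It is not the smallest index of $\mathscr K_j$, so $w_j^k(x)>w_j^{k-1}(x)$. By the slip rule, we can take $\rho_j^k(x)=\rho_j^+(x)$. As there are finitely many steps, we have proved that, almost everywhere:
\begin{equation}\label{eq:sub}
\hat m_j\geq0\ \text{ and }\ \hat r_j\geq-L^2\hat m_j\ \text{ on }I,\qquad\qquad\hat r_j\geq\rho_j^+\hat m_j\ \text{ on }A_j .
\end{equation}

\step{4}{We have $q(t)=f^+p(t)$ a.e.\ on $A\cap\{\gamma\neq0\}$.}

Let $I'\Subset I$, and let $\varphi\in C_c^\infty(I;[0,1])$ equal $1$ on $I'$. Let $\hat\Phi_j$ and $\hat\Phi$ be the Cauchy integrals of the nonnegative $L^s$ functions $\varphi\hat m_j$ and $\varphi m$. Then $\hat\Phi_j\to\hat\Phi$ pointwise on $\Pi^+$. On $I'$, we have:
\[
a_j:=\gamma\hat r_j-\Hb(\varphi\hat m_j)=-[\Hb,\varphi\lambda\gamma]M_j'+\gamma R_2-\Hb(\varphi R_1)+O(\eta_j).
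\]
The commutator $[\Hb,\varphi\lambda\gamma]$ has a smooth kernel. An integration by parts shows that $a_j$ converges uniformly on $I'$ to $a:=\gamma r-\Hb(\varphi m)$. We can thus apply Lemma~\ref{lem:arg}(i) to:
\[
\Xi_j=\hat\Phi_j(\cdot+i0)+a_j=\gamma\hat r_j+i\hat m_j,\qquad\Xi=\gamma r+im,\qquad E=I'\cap\{m>0\}.
\]
By \eqref{eq:sub}, a.e.\ on $I'\cap A_j\cap\{\gamma\neq0\}\cap\{\Xi_j\neq0\}$:
\[
(\sgn\gamma)\Bigl(\frac\pi2-\arg\Xi_j\Bigr)\geq\arctan\bigl(|\gamma|\rho_j^+\bigr)=|\gamma|\,\Theta(f_j^+).
\]
This includes the points where $\hat m_j=0$, at which $\hat r_j>0$ and the left-hand side is $\pi/2$. By Step 2 and Lemma~\ref{lem:arg}(i), the sets $A\setminus A_j$ and $E\cap\{\Xi_j=0\}$ have measure tending to $0$. Passing to the weak-* limit, we obtain $\Theta(\mu)\geq\Theta(f^+)$ a.e.\ on $A\cap E\cap\{\gamma\neq0\}$. The opposite inequality holds by Step 1. Where $m=0$, both $p(t)$ and $q(t)$ vanish. As $I'$ is arbitrary, the step is complete.

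\step{5}{We have $q(t)=f^+p(t)$ a.e.\ on $A^0:=A\cap\{\gamma=0\}$.}

On $A^0$, the function $m=R_1$ is bounded, $\hat m_j=m+\eta_j$, and $\rho_j^+=\Theta(f_j^+)\overset{*}{\rightharpoonup}\rho^+$. By \eqref{eq:sub}, we have on the whole of $I$:
\[
\hat r_j+L^2\hat m_j\geq\mathbf 1_{A^0\cap A_j}\,(\rho_j^++L^2)(m+\eta_j).
\]
Passing to the limit in $\mathscr D'(I)$ gives $r+L^2m\geq\mathbf 1_{A^0}(\rho^++L^2)m$ almost everywhere. Hence $r\geq\rho^+m$ on $A^0$, that is, $q(t)\geq f^+p(t)$. Equality follows from Step 1. \qed

\noindent\textbf{Proof of Corollary~\ref{cor:cont}.} For every $t$ we have $\bu_j(t)\rightharpoonup\bu(t)$ in $V$. By Theorem~\ref{th:main}(ii), $\bu(t)$ comes from a state for $(f,\ell(t))$, for almost all $t$. Let $B$ be the set of the points $(t,x)$ where $q<f^+p$, and let $B_t$ be its section at time $t$.

Fix $R>0$, and a time $t$ outside the exceptional null sets. From any subsequence along which $\|\dot\bu_j(t)\|_V\leq R$, we can extract one along which $\dot w_j(t)$ converges in $L^2(\Gamma_C)$. By Theorem~\ref{th:main}(iii), the limit is nonpositive a.e.\ on $B_t$. Hence:
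\[
\mathbf 1_{\{\|\dot\bu_j(t)\|_V\leq R\}}\int_{B_t}\max\{\dot w_j(t),0\}\dd x\longrightarrow0,
\]
and by dominated convergence the same holds after integration in time. The times where $\|\dot\bu_j(t)\|_V>R$ contribute at most $C/R$ to $\int_B\max\{\dot w_j,0\}$. So this integral tends to $0$, and $\dot w\leq0$ a.e.\ on $B$. The other sign is treated in the same way. \qed

\section*{Appendix A: the Hilbert transform and Herglotz functions}

The facts below can be found in \cite{Ga}, and in \cite{AD} for the last one. We set:
\[
\Hb v(x):=\frac1\pi\,\mathrm{pv}\!\!\int\frac{v(y)}{y-x}\dd y,\qquad P_y(x):=\frac{y}{\pi(x^2+y^2)} .
\]
The operator $\Hb$ has symbol $i\sgn\xi$. It is bounded on $L^s(\R)$ for $1<s<\infty$.
\begin{itemize}
\item The Cauchy integral $\Phi(\zeta)=\frac1\pi\int(y-\zeta)^{-1}\dd m(y)$ of a finite real measure satisfies $\Phi(\cdot+iy)=P_y*\Hb m+iP_y*m$. If $m\in L^s(\R)$, then $\Phi(\cdot+i0)=\Hb m+im$ almost everywhere.
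\item If $v\in W^{1,s}(\R)$, then $\partial_y(P_y*v)=P_y*\Hb v'$. Hence $(P_y*v-v)/y\to\Hb v'$ in $L^s(\R)$ as $y\to0+$.
\item A bounded harmonic function on $\Pi^+$ has vertical limits almost everywhere, and is the Poisson integral of these limits.
\item A holomorphic function $\Psi\not\equiv0$ on $\Pi^+$ with $\Im\Psi\geq0$ has finite nonzero vertical limits almost everywhere. For some real constant $b$, it satisfies:
\begin{equation}\label{eq:exp}
\log\Psi(\zeta)=b+\frac1\pi\int\arg\Psi(x+i0)\Bigl(\frac1{x-\zeta}-\frac x{1+x^2}\Bigr)\dd x .
\end{equation}
\end{itemize}

\section*{Appendix B: the elastic Dirichlet-to-Neumann operator}

Consider a homogeneous elastic half-plane with a positive definite elasticity tensor, and let $y$ be the coordinate along its boundary. For $\xi\neq0$ and $\mathbf a\in\mathbb C^2$, there is a unique solution of the equilibrium equations that is proportional to $e^{i\xi y}$, decays with depth, and has boundary value $\mathbf a\,e^{i\xi y}$. Its traction is $Z(\xi)\mathbf a\,e^{i\xi y}$, where $Z(\xi)$ is the surface impedance matrix. This matrix is positively homogeneous of degree $1$, depends smoothly on the moduli, and satisfies $Z(-\xi)=\overline{Z(\xi)}$. It is Hermitian positive definite, because $\overline{\mathbf a}\cdot Z\mathbf a$ is twice the elastic energy per unit length. These properties give the form \eqref{eq:Z}.

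Now let $D$ be a smooth bounded domain, with moduli that are smooth on $\overline D$. The Dirichlet-to-Neumann operator $\mathscr D$ is a classical pseudodifferential operator of order $1$ on $\partial D$, with principal symbol $Z(x,\xi)$ (see \cite[Chapter 20]{Ho} for the general theory and \cite{Ta} for elasticity). Being elliptic, it has a parametrix $\mathscr N$ of order $-1$, with principal symbol $Z^{-1}$. Classical pseudodifferential operators of integer order $k$ are pseudolocal. They lower regularity by $k$ derivatives in the Sobolev scales built on $L^s$, $1<s<\infty$, and in the H\"older scale with noninteger exponents \cite[Chapter 13]{Tay}.

\end{document}
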